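\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}

\begin{document}
\title{Reed-Muller codes polarize below the width of a layer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbe and Ye proved that the bit-channels of length $n=2^m$, taken in the Reed-Muller (RM) order, polarize on every binary memoryless symmetric (BMS) channel, up to an exceptional fraction $m^{-1/2+o(1)}$. This is essentially the width of one layer of monomials of equal degree. Outside the erasure channel, the later proofs that RM codes achieve capacity stop at the same scale.

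We go below it. On every BMS channel other than the binary symmetric channel (BSC), including the Gaussian channel, the conditional entropies differ from the ideal step function by $2^{-c\sqrt m}$ on average. On the same channels, RM codes have block error probability $\exp(-n^{1/2-o(1)})$ at a gap to capacity of $2^{-c\sqrt m/\log\log m}$, and the twin code of Abbe and Ye agrees with the code given by the RM order up to that fraction of the rows. On the BSC we bound the average deviation by $O(\log^2 m/m)$. The optimal order, expected to be $n^{-1/2}$, is not reached.
\end{abstract}

\section{Introduction}
Polar codes \cite{Arikan} and RM codes are both spanned by monomials in $m$ Boolean variables. Abbe and Ye \cite{AY} decode the coefficients of the monomials from the highest degree to the lowest, and let $H_A$ and $Z_A$ be the conditional entropy and the Bhattacharyya parameter of the coefficient indexed by $A\subseteq[m]$. Their main theorem says that, for each $\gamma>0$, all but a fraction $m^{\gamma-1/2}$ of the sets $A$ have $H_A>1-\epsilon$ or $Z_A<\mathrm{poly}(1/n)$. The sets of the second kind span a capacity-achieving code, the \emph{twin code}, and they ask whether it is the RM code.

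The exponent $1/2$ has a simple origin. The monomials of one degree near $m/2$ form a \emph{layer}, which holds a fraction of order $m^{-1/2}$ of all monomials. An argument that gives away one degree cannot see anything finer.

\subsection{Recent progress}
Abbe, H\k{a}z{\l}a and Nachum \cite{AHN} developed the polarization approach further. Reeves and Pfister \cite{RP} proved that RM codes have vanishing bit error below capacity on all BMS channels, and Abbe and Sandon \cite{AS} proved the same for block error. Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} obtained a polarization inequality for whole layers from the polynomial Freiman-Ruzsa (PFR) theorem \cite{GGMT}. The best quantitative result that we know for general channels is Pfister's \cite{Pf}. It gives polynomially small block error at a gap to capacity of order $\log m/\sqrt m$, and hence the theorem of \cite{AY} with an exceptional fraction of that order. All of these results lose at least a layer.

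More is known on the binary erasure channel (BEC), starting with \cite{KKM}. The block error threshold has width $n^{-1/2+o(1)}$ on the BEC and the BSC \cite{HKOPU}, but that result does not locate it. For RM codes of fixed rate on the BEC, the gap to capacity was very recently shown to be $n^{-1/2+o(1)}$ \cite{BEC}. We quote this result as it is reported in \cite{Pf}, and we do not use it.

\subsection{This paper}
We show that the transition of $H_A$ from $1$ to $0$ is much narrower than a layer on every BMS channel, and that it occurs where the RM order predicts. For channels other than the BSC, the exceptional fraction in the theorem of \cite{AY} and the gap to capacity both drop from a power of $\log n$ to $2^{-(\log n)^{1/2-o(1)}}$.

The main idea is that a channel which is a mixture of better and worse channels only gets worse if whole blocks of coordinates share their state. A suitable law for the state turns each layer into an almost perfect erasure problem, on which a polarization argument gains a constant factor. We then repeat this step.

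We use ideas from \cite{ASSV} (PFR applied to layers), \cite{Pf} (Finner's inequality on subspaces) and \cite{KKM} (sharp thresholds), and credit them where they occur. We also need a polynomial bound on the BEC that is uniform in the rate and covers partial layers, and we prove one. For full RM codes of fixed rate it is weaker than \cite{BEC}.

\section{Background}
Logarithms are binary, and $h_2$ is the binary entropy. The letters $c,C$ denote positive constants that may change from line to line. They are absolute, except in statements about a given channel $W$.

\subsection{RM codes}
We identify a polynomial with its vector of values on $\F_2^m$ and write $x_A=\prod_{i\in A}x_i$. The code $\cR(m,r)$ is spanned by the $x_A$ with $|A|\le r$, for any integer $r$, and $R(m,r)$ is its rate. Put
\[
\lambda(m,r)=R(m-1,r)-R(m-1,r-1)=\tbinom{m-1}{r}2^{1-m}.
\]
Let $y=|r-m/2|$ and $\mu=\min\{R(m,r),1-R(m,r)\}$. We use the standard estimates
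\begin{equation}\label{bin}
\lambda(m,r)\asymp\binom mr2^{-m}\asymp\frac{y+\sqrt m}{m}\,\mu,
\qquad \log\frac2\mu\asymp 1+\frac{y^2}{m},
\end{equation}
valid for large $m$ and $y\le m/4$. For larger $y$ we have $\mu\le 2^{-cm}$.

In the \emph{RM order} of \cite{AY}, $A<B$ if $|A|>|B|$, or if $|A|=|B|$ and the largest element of $A\triangle B$ lies in $B$. Let $\cL_k$ consist of the last $k$ sets, and let $\cC(m,k)$ be the span of the $x_A$ with $A\in\cL_k$. We call these \emph{segment codes}. Every RM code is one.

Send $\sum_AU_Ax_A$, with independent uniform coefficients, through a BMS channel $W$ of capacity $I(W)$, and call the output $Y$. Then $H_A=H(U_A\mid Y,U_{<A})$, and $Z_A$ is the corresponding Bhattacharyya parameter. We have $\sum_AH_A=n(1-I(W))$ and $H_A\le Z_A\le\sqrt{2H_A}$; see \cite{Arikan,AY}.

\subsection{Channels and polarization}
An \emph{additive channel} $V$ on an $\F_2$-space $E$ is given by a noise $N\in E$ and side information $S$, jointly independent of the input. On input $X$ it outputs $(X+N,S)$. Put $h(V)=H(N\mid S)/\dim E$. The channel is \emph{perfect} if $h=0$ and \emph{useless} if $h=1$. In a mixture of channels the receiver is always told which component was used. We write $V[x]$ for the mixture of the perfect channel, with weight $x$, and $V$. The erasure channel of capacity $p$ is $\sE(p)$.

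A BMS channel is equivalent to an additive channel on $\F_2$ with $S=\theta\in[0,1]$ and $P(N=1\mid\theta)=(1-\theta)/2$. It is a BSC when $\theta$ is constant. Let $\sB(p)$ be the BSC of capacity $p$. If $\theta_0$ is the parameter of $\sB(I(W))$, put
\[
\sigma(W)=\theta_0^2-\E\theta^2 .
\]
The capacity of a BSC is strictly convex in $\theta^2$, so $\sigma(W)\ge0$, with equality only for a BSC.

For a binary linear code $\cC$ of length $n$, send a uniform word $X\in\cC\otimes E$ through $V$ and define
\[
D(\cC,V)=\frac{H(X\mid Y)}{n\dim E}.
\]
In particular $nD(\cC(m,k),W)=\sum_{A\in\cL_k}H_A$. On $\sE(p)$ the value does not depend on $E$. We record three facts.
\begin{enumerate}
\item[(F1)] $D(\cC,V)$ is at most the rate of $\cC$ and at most $h(V)$. Degrading $V$ cannot decrease it.
\item[(F2)] Replacing a component $V'$ of weight $\beta$ by the perfect channel lowers $D$ by at most $\beta h(V')$, because this amounts to revealing its noise.
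\item[(F3)] Let $\cC=\{(u,u+v):u\in\cC_+,\ v\in\cC_-\}$. Suppose that the pairs of matching coordinates use independent copies of a random pair of channels $(V,V')$. Let $(V,V')^-$ have noise $N+N'$ and side information $(S,S')$. Let $(V,V')^+$ have noise $N$ and side information $(S,S',N+N')$. If $V_\pm$ are the resulting mixtures, decoding $v$ before $u$ bounds the normalized entropy by $\frac12[D(\cC_-,V_-)+D(\cC_+,V_+)]$.
\end{enumerate}
In (F3), if one channel is perfect, the minus channel is the other one and the plus channel is perfect. If one is useless, the minus channel is useless and the plus channel is the other one. We write $V^\pm=(V,V)^\pm$, so that $h(V^-)+h(V^+)=2h(V)$.

\section{Main results}
Let $W$ be a BMS channel with $I=I(W)\in(0,1)$, and let $m$ be large. The constants and the threshold for $m$ depend only on positive lower bounds for $I$, for $1-I$ and, where $W$ is assumed not to be a BSC, for $\sigma(W)$. The channel may therefore vary with $m$. With $\cL=\cL_{\lfloor nI\rfloor}$, define
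\[
\Delta_m(W)=\frac1n\Big(\sum_{A\in\cL}H_A+\sum_{A\notin\cL}(1-H_A)\Big).
\]
At most a fraction $\Delta_m(W)/\epsilon$ of the $H_A$ lie in $[\epsilon,1-\epsilon]$.

\begin{theorem}[Sharp polarization]\label{t1}
\[
\Delta_m(W)\le
\begin{cases}
C(\log m)^2/m&\text{for every }W,\\
2^{-c\sqrt m}&\text{if $W$ is not a BSC},\\
2^{-cm}&\text{if $W$ is a BEC}.
\end{cases}
\]
\end{theorem}

In the next two theorems, $\gamma_m=2^{-c\sqrt m/\log\log m}$. On a BEC one may take $\gamma_m=2^{-cm}$.

\begin{theorem}[Gap to capacity]\label{t2}
If $W$ is not a BSC and $k\le n(I-\gamma_m)$, then the block error probability of $\cC(m,k)$ under maximum-likelihood decoding is at most $\exp(-2^{m/2-C\sqrt m})$. In particular this holds for every RM code of rate at most $I-\gamma_m$.
\end{theorem}

\begin{theorem}[Polarization and twin codes]\label{t3}
Suppose that $W$ is not a BSC, and let $k=\lfloor n(I-\gamma_m)\rfloor$. Every $A\in\cL_k$ has $Z_A\le\exp(-2^{m/2-C\sqrt m})$, and all but $2\gamma_mn$ of the other sets have $H_A>1-\gamma_m$. Hence, for fixed $d>0$ and large $m$, the twin code spanned by $\{x_A:Z_A<n^{-d}\}$ contains $\cC(m,k)$ with codimension at most $2\gamma_mn$.
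\end{theorem}

On the BSC we obtain a statement about bit errors only.

\begin{corollary}\label{cor}
For every $W$, a segment code of rate $R\in[I/2,I)$ has bit error probability at most $C(\log m)^2/\big(m(I-R)\big)$.
\end{corollary}

\section{Proof outline}
The starting point is the erasure channel.

\begin{theorem}\label{tE}
Every segment code $\cC$ of length $2^m$ and rate $R$ satisfies $D(\cC,\sE(R))\le C2^{-cm}$.
\end{theorem}

To pass to noisy channels we use a family that follows the recursion of RM codes. Fix $w_0$ and define, for integers $e$ and $w\ge w_0$,
\[
B^{(w_0)}_e=\sB(R(w_0,e)),\qquad
B^{(w+1)}_e=\tfrac12B^{(w)}_e+\tfrac12B^{(w)}_{e-1}.
\]
The capacity of $B^{(w)}_e$ is exactly $R(w,e)$, and $B^{(w)}_{e-1}$ is a degraded version of $B^{(w)}_e$. Put $\delta_w=\max_eD(\cR(w,e),B^{(w)}_e)$.

\begin{theorem}\label{tL}
For $w_0\le w\le2w_0$ we have $\delta_w\le C2^{-c\sqrt{w-w_0}}$.
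\end{theorem}

To prove this, cut $\F_2^{w+t}$ into $2^t$ blocks of size $2^w$. The channel $B^{(w+t)}_r$ is a binomial mixture of the $B^{(w)}_e$, and we may assume that each block uses a single index $e$. Such a block nearly reveals its layers $d\le e$ and nearly hides the others. Across the blocks, layer $d$ carries the code $\cR(t,r-d)$, whose rate is exactly $P(e\ge d)$. Theorem~\ref{tE} then gives $\delta_{w+t}\le\delta_w+C2^{-ct}$.

This loses twice: it pays for the entropy left in the layers $d\le e$, and it discards the information in the layers $d>e$. We recover a constant fraction of the loss by polarizing the two layers next to the boundary, in a small fraction of the blocks. The result is
\begin{equation}\label{stage}
\delta_{w+t}\le(1-c)\,\delta_w+C2^{-ct}\qquad(C\le t\le cw).
\end{equation}

It remains to compare $W$ with a mixture of this kind. The capacities of the components have variance $O((m-w_0)/m)$. If $W$ is not a BSC, it is at least as informative as the mixture even when $m-w_0$ is a small multiple of $m$. For the BSC we pay the variance, and take $m-w_0$ of order $\log^2m$. One more stage makes the entropy small enough for a list-decoding argument, which gives Theorem~\ref{t2}.

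\section{Conclusion}
The natural target is $\Delta_m(W)\le n^{-1/2+o(1)}$ on every BMS channel, and we fall short of it in two ways. First, each use of \eqref{stage} spends about $\log(1/\delta_w)$ variables to gain a constant factor, which limits the method to $2^{-c\sqrt m}$. Second, the BSC is the least informative channel of its capacity, so it dominates no nontrivial mixture of the same capacity. On the BSC we do not improve the known gap to capacity for block error. Whether the twin code is exactly a segment code also remains open.

\section{Proofs}
\subsection{Three technical lemmas}
For a BMS channel $V$, let $J_V(s)$ be the mutual information when the input equals $1$ with probability $(1-s)/2$, where $0\le s\le1$. Part (a) below is an instance of the supermodular ordering \cite{Tchen}, and (c) is the usual comparison of more capable channels.

\begin{lemma}\label{cmp}
Let a random word $X$ be sent through channels with independent noises.
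\begin{enumerate}
\item[(a)] Let finite channels $V_i$ be totally ordered by degradation. Suppose that the coordinates of a block draw their indices $i$ independently from a law $\pi$. Letting them share one index drawn from $\pi$ does not decrease $H(X\mid Y)$.
\item[(b)] Let $V$ be a mixture in which the useless channel has weight $1-q$. Let two coordinates draw their components of $V$ jointly instead of independently, with the same marginals. If both are perfect with probability at least $q^2$, then $H(X\mid Y)$ does not decrease.
\item[(c)] For BMS channels, $D(\cC,W)\le D(\cC,V)+\max_s\,(J_V(s)-J_W(s))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Realize the outputs $Y_z(i)$ of coordinate $z$ as successive degradations of one another. Raising its index from $i'$ to $i$ lowers $H(X\mid Y)$ by
\[
H(Y_z(i)\mid Y_z(i'),Y_{-z})-H(Y_z(i)\mid Y_z(i'),X_z),
\]
and this can only shrink when other indices are raised. Let $F(i,j)$ be the entropy when a group of coordinates uses $i$ and one further coordinate uses $j$. Then $F(i,i)+F(j,j)\ge F(i,j)+F(j,i)$. Average over independent $i,j$, and add the coordinates to the group one at a time.

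(b) Let $Y'$ denote the other outputs. For fixed components,
\[
H(X\mid Y)=H(X\mid Y')-I(X;Y_1\mid Y')-I(X;Y_2\mid Y')+I(Y_1;Y_2\mid Y').
\]
Only the mean of the last term depends on the joint law. This term lies between $0$ and $J=I(X_1;X_2\mid Y')$. It vanishes if either component is useless, and it equals $J$ if both are perfect. Its mean is thus at most $q^2J$ before the change and at least $q^2J$ after it.

(c) Change one coordinate at a time, conditioning on the other outputs.
\end{proof}

Let $\Lambda_d=\cR(w,d)/\cR(w,d-1)$ and $\omega_d=\binom wd2^{-w}$. The group $GL(w,2)$ acts irreducibly on $\Lambda_d$. Indeed, the substitution $x_i\mapsto x_i+x_j$, minus the identity, is the map $T_{ij}$ that sends $x_A$ to $x_{A\cup\{j\}\setminus\{i\}}$ if $i\in A$ and $j\notin A$, and to $0$ otherwise. The product of the $T_{ji}T_{ij}$ over $i\in A$ and $j\notin A$ projects onto $x_A$, and permutations move $x_A$ to every other monomial.

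Call a finite additive channel on $\Lambda_d$ \emph{invariant} if, for each $g\in GL(w,2)$, there are a function $\tau$ and a bijection $\varphi$ such that $(gN+\tau(S),\varphi(S))$ has the law of $(N,S)$. If $V$ is invariant, so are $V^\pm$.

We use the entropic PFR theorem \cite[Theorem 1.8]{GGMT}. Let $d[X;X']=H(X+X')-\frac12H(X)-\frac12H(X')$, computed with independent copies; it satisfies the triangle inequality. The theorem implies that for each random $X\in\F_2^N$ there is a subspace $L$ with $d[X;U_L]\le6\,d[X;X]$, where $U_L$ is uniform on $L$. Part (b) of the next lemma is a form of the layer polarization inequality of \cite{ASSV}.

\begin{lemma}\label{pfr}
Let $V$ be invariant and $h=h(V)$.
\begin{enumerate}
\item[(a)] $H(N\bmod L\mid S)\ge h\operatorname{codim}L$ for every subspace $L$.
\item[(b)] $h(V^-)-h=h-h(V^+)\ge c_0\min\{h,1-h\}$, where $c_0=1/26$.
\end{enumerate}
\end{lemma}
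\begin{proof}
(a) The function $H(N\bmod L\mid S)-h\operatorname{codim}L$ is submodular in $L$, so its minimizers are closed under sums. The largest minimizer is $GL(w,2)$-invariant, hence is $0$ or $\Lambda_d$. The function vanishes at both.

(b) Let $N_s$ have the law of $N$ given $S=s$, and put $\Delta=(h(V^-)-h)\dim\Lambda_d=\E\,d[N_S;N_{S'}]$. Choose $s_0$ with $\E\,d[N_S;N_{s_0}]\le\Delta$. Then $d[N_{s_0};N_{s_0}]\le2\Delta$, and PFR gives a subspace $L$ with $\E\,d[N_S;U_L]\le13\Delta$. Let $l=\dim L/\dim\Lambda_d$. Since $H(N_s+U_L)=\dim L+H(N_s\bmod L)$, part (a) gives
\[
\frac{13\Delta}{\dim\Lambda_d}\ge h(1-l)+\frac{l-h}2=\frac{h(1-l)+l(1-h)}2\ge\frac{\min\{h,1-h\}}2.\qedhere
\]
\end{proof}

Let $V$ be a finite BMS channel, used on $\F_2^w$. Write the noise vector as a polynomial, and let $N_d$ be its part of degree $d$. The \emph{layer channel} $L_d(V)$ on $\Lambda_d$ has noise $N_d$ and side information $(S,N_{>d})$. It is invariant, since linear substitutions preserve the law of the noise and do not raise degrees. With $h_d=h(L_d(V))$, the chain rule gives
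\begin{equation}\label{chain}
D(\cR(w,e),V)=\sum_{d\le e}\omega_dh_d,\qquad\sum_d\omega_dh_d=1-I(V).
\end{equation}

\begin{lemma}\label{lay}
\begin{enumerate}
\item[(a)] Let $b$ range over the subsets of $t$ further variables. Given integers $e_b$, put $\cC=\bigoplus_bx_b\cR(w,e_b)$ and $\cO_d=\operatorname{span}\{x_b:e_b\ge d\}$. If the finite BMS channels $V_i$ are totally ordered by degradation, then
\[
D\Big(\cC,\sum_i\pi_iV_i\Big)\le\sum_d\omega_d\,D\Big(\cO_d,\sum_i\pi_iL_d(V_i)\Big).
\]
\item[(b)] There are $c_1,\epsilon_1\in(0,1)$ with the following property. If $w$ is large, $|e-w/2|\le\epsilon_1w$ and $I(V)=R(w,e)$, then $\omega_eh_e$ and $\omega_{e+1}(1-h_{e+1})$ are both at least $c_1D(\cR(w,e),V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{cmp}(a), we may give each of the $2^t$ blocks a common index. Now apply multistage decoding \cite{IH}, from the highest layer to the lowest. The coefficients of degree $d$ in the blocks form a uniform word of $\cO_d\otimes\Lambda_d$. Once the higher layers are known, the output of each block determines an output of its layer channel.

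(b) Consider layer $d+1$ in $w+1$ variables. If $N^0,N^1$ are the noises on the two halves, its noise is $(N^0_{d+1},\,N^0_d+N^1_d)$. Given the side information, the first part has normalized entropy $h(L_{d+1}(V)^+)$. Given also the first part, the second has normalized entropy $h(L_d(V)^-)$. Lemma~\ref{pfr}(a) says that the first number is at least a weighted average of the two, so $h(L_{d+1}(V)^+)\ge h(L_d(V)^-)$. By Lemma~\ref{pfr}(b), $h_d$ is nondecreasing and
\[
h_d\le(1-c_0)h_{d+1}\ \text{ if }h_{d+1}\le\tfrac12,\qquad
1-h_{d+1}\le(1-c_0)(1-h_d)\ \text{ if }h_d\ge\tfrac12 .
\]
Let $D=D(\cR(w,e),V)$. By \eqref{chain}, $D=\sum_{d\le e}\omega_dh_d=\sum_{d>e}\omega_d(1-h_d)$. For small $\epsilon_1$, the weights $\omega_d$ grow by a factor of at most $1+c_0/2$ per step away from $e$. Summing geometric series gives $D\le C\omega_eh_e$ if $h_e\le\frac12$, and $D\le C\omega_{e+1}(1-h_{e+1})$ if $h_{e+1}\ge\frac12$. At least one of these cases occurs, so $D\le C\omega_e$. This covers the cases $h_e>\frac12$ and $h_{e+1}<\frac12$.
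\end{proof}

\subsection{Proof of Theorem~\ref{tE}}
For $\cR(m,r)$, of rate $R$, let $\kappa(p)=D(\cR(m,r),\sE(p))$ and $\nu(p)=\kappa(p)-R+p$. Then $g=-\kappa'$ is the probability that a given coordinate is not determined by the other unerased coordinates, and
\[
\kappa(p)=\int_p^1g\le R,\qquad\nu(p)=\int_0^p(1-g)\le1-R .
\]
Let $b_m$ be the maximum of $\sqrt{\kappa(p)\nu(p)}$ over $r$ and $p$. We first show that, for large $m$,
\begin{equation}\label{brec}
b_m\le\max\{(1-c)\,b_{m-1},\ C2^{-cm}\}.
\end{equation}
Fix a maximizing pair $r,p$. Passing to the dual code exchanges $\kappa(p)$ and $\nu(1-p)$, so assume $R\le1/2$. We may also assume $|r-m/2|\le\epsilon m$ for a small absolute $\epsilon$, since otherwise $b_m^2\le R\le2^{-cm}$. Put $b=b_{m-1}$ and $\lambda=\lambda(m,r)$, and assume $b_m\ge b/2$. By \eqref{bin}, $\lambda\le R/10$.

\emph{Step 1: the maximum is near $R$.}
The stabilizer of a coordinate is transitive on the others. As in \cite{KKM}, a sharp threshold theorem therefore applies. Talagrand's inequality \cite{Tal}, for a monotone event with transitive symmetry, gives
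\[
-g'(u)\ge\frac{c\,m\,g(u)(1-g(u))}{u(1-u)\log\frac2{u(1-u)}}
\ge\frac{2K\,g(u)(1-g(u))}{\max\{u,R\}},\qquad K=\frac{c\,m}{2\log(2/R)} .
\]
Here $K\ge4$ by \eqref{bin}. At the maximum, $\kappa+\nu=\kappa/g=\nu/(1-g)$.

If $p\ge R$, then $g(p)\le1/2$, so $g(u)\le g(p)(p/u)^K$ for $u\ge p$. Thus $\kappa+\nu\le p/(K-1)$, where $p\le R+\kappa+\nu$. If $p<R$, then $1-g(u)\le(1-g(p))e^{-K(p-u)/R}$ for $u\le p$, and $\kappa+\nu\le R/K$. In both cases \eqref{bin} gives
\begin{equation}\label{near}
\kappa(p)+\nu(p)\le2R/K\le C(\epsilon+m^{-1/2})\lambda\le\lambda/10 .
\end{equation}
Put $\zeta=R-p$ and $\Theta=\sqrt{\zeta^2+4b^2}$. Since $\kappa+\nu=\sqrt{\zeta^2+4b_m^2}$, we have $|\zeta|\le\lambda/10$ and $\Theta\le\lambda/5$.

\emph{Step 2: coupling the two halves.}
Write the code as $(u,u+v)$ with $\cC_+=\cR(m-1,r)$ and $\cC_-=\cR(m-1,r-1)$, and attach the subscripts $\pm$ to their functions $\kappa,\nu,g$. Put $p_\pm=p\pm\lambda/2$. Give each pair $z$ of matching coordinates an independent uniform label in $[0,1]$, and let $P_\pm$ be the set of pairs with label at most $p_\pm$. Reveal both coordinates of the pairs in $P_-$. For $z\in P_+\setminus P_-$, reveal $u_z+\sigma_zv_z$, where $\sigma_z$ is a uniform bit. Since $p_-\ge p^2$, Lemma~\ref{cmp}(b) shows that this coupling does not decrease the entropy.

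Let $\mathcal V$ be the space of words of $\cC_-$ that vanish on $P_-$. Let $\mathcal F$ be the space of words of $\cC_+^\perp$ supported on $P_+$. On $\mathcal V\times\mathcal F$ define
\[
M_\sigma(v,f)=\sum_{z\in P_+\setminus P_-}\sigma_zv_zf_z .
\]
A word $v\in\mathcal V$ extends to a codeword that vanishes on all revealed coordinates exactly when $M_\sigma(v,\cdot)=0$. Its extensions form a coset of the space of words of $\cC_+$ that vanish on $P_+$. Hence
\[
\kappa(p)\le\tfrac12[\kappa_-(p_-)+\kappa_+(p_+)]-2^{-m}\,\E\operatorname{rank}M_\sigma .
\]

For $0\le y\le\Theta/2$, let $Q_y$ be the set of pairs with labels in $(p_-,p_-+y)$. For a given $z$, let $F_y$ indicate that the other coordinates in $P_-\cup Q_y$ do not determine $z$ in $\cC_-$. Let $F'_y$ indicate that the other coordinates in $P_+\setminus Q_y$ do determine $z$ in $\cC_+$. Let $\mathcal J$ be the set of $z$ with a label $p_-+y$, $0<y\le\Theta/2$, for which $F_y=F'_y=1$.

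For each $z\in\mathcal J$, both $\mathcal V$ and $\mathcal F$ contain a word that equals $1$ at $z$ and vanishes on $Q_y$. The coordinates in $\mathcal J$ are therefore linearly independent on both spaces, and $M_{1_{\mathcal J}}$ has rank $|\mathcal J|$. Since $M_\sigma+M_{\sigma+1_{\mathcal J}}=M_{1_{\mathcal J}}$, the mean rank over $\sigma$ is at least $|\mathcal J|/2$. We obtain
\begin{equation}\label{gain}
\kappa(p)\le\tfrac12[\kappa_-(p_-)+\kappa_+(p_+)]-\tfrac14G,
\qquad G=\int_0^{\Theta/2}\E[F_yF'_y]\,dy .
\end{equation}

\emph{Step 3: $F_y$ and $F'_y$ are nearly independent.}
This is a noise sensitivity argument in the spirit of \cite{BKS}. The indicators of $P_-\cup Q_y$ and $P_+\setminus Q_y$ at one coordinate have a correlation $\rho$ with
\[
1-\rho^2\ge\frac{p_-(\lambda-y)}{(p_+-y)(p_-+y)}\ge\frac{c\lambda}{R}.
\]
Choose $d\le CR/\lambda$ with $|\rho|^d\le1/200$. Expanding in the two biased Fourier bases gives
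\[
|\operatorname{Cov}(F_y,F'_y)|\le\tfrac1{200}\sqrt{\operatorname{Var}F_y\operatorname{Var}F'_y}+\sqrt{\mathcal W_y},
\]
where $\mathcal W_y$ is the Fourier weight of $F_y$ on the levels $1,\dots,d$.

For bias $q$, hypercontractivity gives $\|f^{\le d}\|_2^2\le(3/\min\{q,1-q\})^d\|f\|_{4/3}^2$; see \cite[Chapter 10]{OD}. Apply this to the discrete derivatives of $F_y$. By symmetry and Russo's formula, each is nonzero with probability $|g_-'(p_-+y)|/(2^{m-1}-1)$. Hence
\[
\mathcal W_y\le C(12/R)^d\,n^{-1/2}\,|g_-'(p_-+y)|^{3/2}.
\]
By \eqref{bin}, $d\log(12/R)\le C(\sqrt m+\epsilon m)\le m/10$. Since $\int|g_-'|\le1$, H\"older's inequality gives $\int\sqrt{\mathcal W_y}\,dy\le Cn^{-1/5}$.

\emph{Step 4: contraction.}
Let $\bar\kappa(\zeta)=(\Theta+\zeta)/2$ and $\bar\nu(\zeta)=(\Theta-\zeta)/2$, with $\Theta$ regarded as a function of $\zeta$. By the definition of $b$, they bound $\kappa_\pm$ and $\nu_\pm$ at capacity $\zeta$ below the rate of $\cC_\pm$. Their logarithmic derivatives are $\pm1/\Theta$, and $\Theta$ is $1$-Lipschitz. Moving $\zeta$ by $\Theta/2$ therefore changes each of them by a factor between $e^{1/3}$ and $e$.

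Put $\eta=\bar\kappa\bar\nu/\Theta=b^2/\Theta$, so that $\eta\le\min\{\bar\kappa,\bar\nu\}\le2\eta$. We claim that
\begin{equation}\label{drop}
\kappa(p)\le\bar\kappa-\eta/120+Cn^{-1/5}.
\end{equation}
This follows from \eqref{gain} if one of $\kappa_\pm(p_\pm)$ is at most $\bar\kappa-\eta/10$. Otherwise, with integrals over $[0,\Theta/2]$,
\[
\int g_-(p_-+y)\,dy\ge(0.9-e^{-1/3})\bar\kappa\ge\frac{\bar\kappa}6,
\qquad\int\big(1-g_+(p_+-y)\big)\,dy\ge\frac{\bar\nu}6 .
\]
The integrands are $\E F_y$ and $\E F'_y$, and both are nonincreasing in $y$. Chebyshev's integral inequality gives $\int\E F_y\,\E F'_y\,dy\ge\eta/18$. On the same interval, $g_-(p_-+y)$ and $g_+(p_+-y)$ have integrals at most $\bar\kappa$ and $e\bar\kappa$. Their complements have integrals at most $e\bar\nu$ and $\bar\nu$. By Cauchy-Schwarz,
\[
\int\sqrt{\operatorname{Var}F_y\operatorname{Var}F'_y}\,dy\le\sqrt e\,\min\{\bar\kappa,\bar\nu\}\le4\eta .
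\]
Step 3 now gives $G\ge\eta/30-Cn^{-1/5}$, which proves \eqref{drop}.

We have $\bar\kappa-\kappa(p)=\bar\nu-\nu(p)$, and this is nonnegative by \eqref{gain}. If $\eta\ge240Cn^{-1/5}$, with $C$ as in \eqref{drop}, then the difference is at least $\min\{\bar\kappa,\bar\nu\}/480$, so $b_m^2\le(1-\frac1{480})b^2$. Otherwise $b_m^2\le b^2=\eta\Theta\le240Cn^{-1/5}$. This proves \eqref{brec}, so $b_m\le C2^{-cm}$. Since $\kappa(R)=\nu(R)\le b_m$, the theorem holds for RM codes.

\emph{Step 5: segment codes.}
Let $b'_m$ be the largest value of $D(\cC,\sE(R))$ over segment codes of length $2^m$. Splitting along $x_m$ writes $\cC$ as $(u,u+v)$, where one of $\cC_\pm$ is an RM code and the other is a segment code. Their rates $R_-\le R_+$ differ by at most one layer. By \eqref{bin}, either $\min\{R,1-R\}\le2^{-cm}$, and (F1) applies, or $R_-\ge R^2$. In the second case, reveal both coordinates of a pair with probability $R_-$ and exactly one with probability $R_+-R_-$. Lemma~\ref{cmp}(b) and (F3) give $D(\cC,\sE(R))\le\frac12(b_{m-1}+b'_{m-1})$. Hence $b'_m\le C2^{-cm}$.\hfill$\square$

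\subsection{Channels close to an erasure channel}
The next lemma extends Theorem~\ref{tE} to erasure channels with a small invariant part. We use $a=1$ for Theorem~\ref{tL} and a small $a$ for Theorem~\ref{t2}.

\begin{lemma}\label{soft}
There is an absolute $\epsilon\in(0,1/2)$ with the following property. Let $0<a\le1$, $t\ge(\epsilon a)^{-2}$ and $|j-t/2|\le\epsilon at$. Let $V$ be a mixture on $\Lambda_d$ of the perfect channel with weight $p$, the useless channel, and invariant channels $V_i$ with weights $\beta_i$. Suppose that
\[
\sum_i\beta_i\le\frac{\epsilon\,\lambda(t,j)}a,\qquad
p+\sum_i\beta_i\big(1-h(V_i)^a\big)\ge R(t,j).
\]
Then $D(\cR(t,j),V)\le C2^{-cat}$.
\end{lemma}
\begin{proof}
We split the code $s=\lfloor\epsilon at\rfloor$ times by (F3). At a node with code $\cR(t',j')$, write $R$ for its rate, $\lambda=\lambda(t',j')$, $\mu=\min\{R,1-R\}$, $\beta=\sum\beta_i$ and $h_i=h(V_i)$. Each $V_i$ carries a number $\phi_i\in[h_i^a,1]$, and we maintain
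\begin{equation}\label{inv}
\beta\le\epsilon\lambda/a,\qquad p+\sum_i\beta_i(1-\phi_i)=R .
\end{equation}
At every node $|j'-t'/2|\le2\epsilon at$. For small $\epsilon$, \eqref{bin} then gives $\lambda\le\mu/100$ and $\beta\le\mu/100$. Moreover $\eta=1-2j'/(t'-1)$ satisfies $|\eta|\le a/2$. The two children have rates $R\pm\lambda/2$, and their values of $\lambda$ are $(1\pm\eta)\lambda$. At the root take $\phi_i=h_i^a$, and lower $p$ to get equality in \eqref{inv}.

Couple the components used by a pair of coordinates as follows, placing unequal components in random order:
\begin{itemize}
\item $V_i$ with $V_i$, with probability $(1-|\eta|)\beta_i$;
\item $V_i$ with the useless channel if $\eta\ge0$, or with the perfect channel if $\eta<0$, with probability $2|\eta|\beta_i$;
\item perfect with useless, with a probability $q\in[0,\lambda]$ chosen below;
\item two perfect or two useless channels, with the probabilities forced by the marginals.
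\end{itemize}
The last two probabilities are at least $R-\lambda/2-2\beta$ and $1-R-\lambda/2-2\beta$. The second is nonnegative, and the first is at least $(R+\beta)^2\ge(p+\beta)^2$. So Lemma~\ref{cmp}(b) and (F3) apply. The invariant components of the children have total weights $(1\pm\eta)\beta$, which preserves the first condition in \eqref{inv}.

A copy of $V_i$ that passes to a child unchanged keeps $\phi_i$. To $V_i^-$ and $V_i^+$ assign
\[
\phi_i^-=\max\{\phi_i,\,h(V_i^-)^a\},\qquad\phi_i^+=2\phi_i-\phi_i^- .
\]
Concavity of $u^a$ gives $\phi_i^+\ge h(V_i^+)^a$. Since $h(V_i^-)\le2h_i$, we have $0\le\phi_i^--\phi_i\le a$. The values of $p+\sum\beta_i(1-\phi_i)$ at the two children average to $R$. Their difference is $q$ plus a term in $[0,(2a+2|\eta|)\beta]\subseteq[0,\lambda]$. Choose $q$ so that the difference is $\lambda$. Then \eqref{inv} holds at both children.

Consider the potential $\Phi=\sum\beta_i\sqrt{h_i(1-h_i)}$, of a kind familiar for polar codes \cite{HAU}. The function $\sqrt{h(1-h)}$ has second derivative $-\frac14(h(1-h))^{-3/2}$. By Lemma~\ref{pfr}(b), its average over $V_i^\pm$ is therefore at most $1-c$ times its value at $V_i$. At least half of each weight $\beta_i$ is paired with itself, so the average of $\Phi$ over the leaves is at most $(1-c/2)^s$.

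At a leaf, make $V_i$ perfect if $h_i\le1/2$ and useless otherwise. By (F2) this costs at most $\Phi$. Since $1-\phi_i\le1-h_i$, the resulting erasure channel has capacity at least $R-\Phi$. By (F2) and Theorem~\ref{tE}, the leaf has $D\le2\Phi+C2^{-ct}$. Average over the leaves.
\end{proof}

\subsection{Proof of Theorem~\ref{tL}}
It suffices to prove \eqref{stage}. Indeed, we can then start from $\delta\le1$ and apply it about $\sqrt{w-w_0}$ times with $t=\lceil\sqrt{w-w_0}\,\rceil$.

Fix $r$. If $|r-(w+t)/2|>\epsilon_1w/2$, then (F1) gives $D(\cR(w+t,r),B^{(w+t)}_r)\le2^{-cw}$. Otherwise Lemma~\ref{lay}(b) applies to all $e\in[r-t-1,r]$. Write
\[
D_e=D(\cR(w,e),B^{(w)}_e),\qquad h_{d,e}=h(L_d(B^{(w)}_e)),\qquad\pi_e=\tbinom t{r-e}2^{-t}.
\]
Then $B^{(w+t)}_r=\sum_e\pi_eB^{(w)}_e$. In Lemma~\ref{lay}(a), layer $d$ carries $\cO_d=\cR(t,r-d)$, of rate $\sum_{e\ge d}\pi_e$. Put $\lambda_d=\lambda(t,r-d)$, and note that $\lambda_d\le2\min\{\pi_d,\pi_{d-1}\}$.

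Take $\epsilon$ from Lemma~\ref{soft}, and let $\mathcal D=\{d:|r-d-t/2|\le\epsilon t\}$. For $d\in\mathcal D$ put $q_d=c_1\min\{D_d,D_{d-1}\}/\omega_d$, and for other $d$ put $q_d=0$. By Lemma~\ref{lay}(b), $q_d\le\min\{h_{d,d},\,1-h_{d,d-1}\}$. In layer $d$, leave unchanged the weights
\[
\frac{\epsilon\lambda_dq_d}{2h_{d,d}}\ \text{ of the component }e=d,\qquad
\frac{\epsilon\lambda_dq_d}{2(1-h_{d,d-1})}\ \text{ of the component }e=d-1
\]
(nothing, if $q_d=0$). Each is at most $\epsilon\lambda_d/2$, so these weights are available. Make everything else perfect if $e\ge d$ and useless if $e<d$.

The two weights are chosen so that the new channel $V$ has $1-h(V)$ equal to the rate of $\cO_d$. Thus $D(\cO_d,V)\le C2^{-ct}$, by Lemma~\ref{soft} with $a=1$ or by Theorem~\ref{tE}. By (F2), the replacement costs at most $\sum_{e\ge d}\pi_eh_{d,e}-\epsilon\lambda_dq_d/2$. Summing over the layers and using \eqref{chain},
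\[
D(\cR(w+t,r),B^{(w+t)}_r)\le\sum_e\pi_eD_e-\frac{\epsilon c_1}2\sum_{d\in\mathcal D}\lambda_d\min\{D_d,D_{d-1}\}+C2^{-ct}.
\]
Let $\Sigma=\sum_e\pi_e(\delta_w-D_e)\ge0$. We have $\min\{D_d,D_{d-1}\}\ge\delta_w-(\delta_w-D_d)-(\delta_w-D_{d-1})$, and $\sum_{d\in\mathcal D}\lambda_d\ge1/2$ for large $t$. The right side is therefore at most
\[
\delta_w-\Sigma-\frac{\epsilon c_1}2\Big(\frac{\delta_w}2-4\Sigma\Big)+C2^{-ct}
\le\Big(1-\frac{\epsilon c_1}4\Big)\delta_w+C2^{-ct}.
\]
This is \eqref{stage}.\hfill$\square$

\subsection{Proof of Theorem~\ref{t1} and Corollary~\ref{cor}}
For any $k\le nI$, the identity $\sum_AH_A=n(1-I)$ gives
\begin{equation}\label{red}
\Delta_m(W)\le2D(\cC(m,k),W)+2(I-k/n).
\end{equation}
So the claim for the BEC follows from Theorem~\ref{tE}.

For other channels, set aside the last $t$ variables. Call $k$ \emph{aligned} if $\cC(m,k)=\bigoplus_bx_b\cR(m-t,e_b)$, with $e_b=r-|b|$ when the subset $b$, read as a binary number, is at least some threshold, and $e_b=r-|b|-1$ otherwise. Consecutive aligned values differ by at most $2^{m-t}$, and the codes $\cO_d$ of Lemma~\ref{lay}(a) are segment codes. Let $V_e$ be finite BMS channels that improve with $e$ in the order of degradation. In layer $d$, make the components with $e_b\ge d$ perfect and the others useless. Lemma~\ref{lay}(a), (F2), \eqref{chain} and Theorem~\ref{tE} give
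\begin{equation}\label{top}
D\Big(\cC(m,k),\,2^{-t}\sum_bV_{e_b}\Big)\le\max_bD(\cR(m-t,e_b),V_{e_b})+C2^{-ct}.
\end{equation}

Let $\Gamma=m-w_0$, with $1\le t\le\Gamma\le m/10$. Let $k$ be aligned, with $I'=k/n\in[I/2,I]$, and put $V^*=2^{-t}\sum_bB^{(m-t)}_{e_b}$. This channel has capacity $I'$. The next lemma is a quantitative form of the fact that the BSC is the least capable BMS channel of its capacity \cite{GNSW}.

\begin{lemma}\label{one}
For $0\le s\le1$,
\[
J_W(s)-J_{V^*}(s)\ge(1-s^2)\Big[I-I'+s^2\Big(\frac{\sigma(W)}{2\ln2}-\frac{C\Gamma}m\Big)\Big].
\]
\end{lemma}
\begin{proof}
A BSC with parameter $\theta$ has capacity $\sum_{i\ge1}a_i\theta^{2i}$, where $a_i=1/(2i(2i-1)\ln2)$. Thus every BMS channel $V$ satisfies
\[
J_V(s)=\sum_{i\ge1}a_i(1-s^{2i})\,\E\theta^{2i}=(1-s^2)\sum_{K\ge0}T_K(V)s^{2K},
\qquad T_K(V)=\sum_{i>K}a_i\,\E\theta^{2i}.
\]
Here $T_0=I(V)$ and $T_1=I(V)-a_1\E\theta^2$. Also $T=\sum_KT_K=\E[\theta\operatorname{artanh}\theta]/(2\ln2)$.

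On BSCs, $dT_K/dT_0$ is the ratio of a tail of a power series with nonnegative coefficients to the whole series, so it increases with $\theta$. Hence $T_K(\sB(p))$ is increasing and convex in $p$, and Jensen's inequality gives $T_K(V)\ge T_K(\sB(I(V)))$. Therefore
\begin{align*}
J_W-J_{\sB(I)}&\ge(1-s^2)s^2a_1\sigma(W),\\
J_{\sB(I)}-J_{\sB(I')}&\ge(1-s^2)(I-I'),\\
J_{V^*}-J_{\sB(I')}&\le(1-s^2)s^2\big[T(V^*)-T(\sB(I'))\big].
\end{align*}

It remains to bound the last bracket. The channel $V^*$ is a mixture of the $\sB(p)$ with $p=R(w_0,e)$, where $e$ is within $1$ of $r-\operatorname{Bin}(\Gamma,\frac12)$ and $\E p=I'$. Put $\chi=(e-r+\Gamma/2)/\sqrt m$, so that $\E\chi^2$ and $\E\chi^4$ are $O(\Gamma/m)$. Since $|r-m/2|\le C\sqrt m$, \eqref{bin} gives
\[
|p-I'|\le C\big(|\chi|+\sqrt{\Gamma/m}\,\big),\qquad\log\frac2{1-p}\le C(1+\chi^2).
\]
The function $T(\sB(p))$ is smooth on $(0,1)$ and is at most $C\log\frac2{1-p}$. It therefore exceeds its tangent at $I'$ by at most $C(p-I')^2\log\frac2{1-p}$. The mean of this quantity is $O(\Gamma/m)$.
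\end{proof}

Take $t=\lfloor\Gamma/2\rfloor$ and the largest aligned $k\le nI$. Combining \eqref{red}, \eqref{top}, Theorem~\ref{tL}, Lemma~\ref{one} and Lemma~\ref{cmp}(c),
\[
\Delta_m(W)\le C2^{-c\sqrt\Gamma}+2\max\Big\{0,\ \frac{C\Gamma}m-\frac{\sigma(W)}{2\ln2}\Big\}.
\]
For general $W$, let $\Gamma$ be a large multiple of $(\log m)^2$. If $\sigma(W)>0$, let $\Gamma$ be a small enough multiple of $m$ that the last term vanishes. This proves Theorem~\ref{t1}.

For the corollary, let $W_x$ be $W$ followed by an erasure of probability $x$. For $x_0=1-R/I$ its capacity is $R$, so $D(\cC,W_{x_0})\le C(\log m)^2/m$. The derivative of $D(\cC,W_x)$ in $x$ is the mean of $J_W(s)$, where $s$ is the bias of a random coordinate given the other outputs. We have $J_W(s)\ge I(1-s^2)\ge2I\cdot\frac{1-s}2$, and the mean of $\frac{1-s}2$ is at least the bit error probability $P_b$ on $W$. Integrating over $[0,x_0]$ gives $2(I-R)P_b\le D(\cC,W_{x_0})$.\hfill$\square$

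\subsection{Proof of Theorems~\ref{t2} and~\ref{t3}}
We first pass from small entropy to small block error. Such arguments go back to \cite{KKMPU} and are used in \cite{AS}. The count of light codewords is the derivative method of Kaufman, Lovett and Porat \cite{KLP}.

\begin{lemma}\label{block}
Let $\cC\subseteq\cR(m,r)$ be linear, where $r=\lceil m/2+C_0\sqrt m\,\rceil$. Let $U$ be a BMS channel of capacity at least $1/C_0$ that is either a BEC or has log-likelihood ratios bounded by $C_0m$. Let $U'$ be a BMS channel with Bhattacharyya parameter at most $1-x/2$, where $x\ge n^{-1/10}$. Put $\rho=2^{-\sqrt m(\log m)^{3/5}}$, and suppose that $D(\cC,U)\le x\rho/8$. Then, for large $m$, a codeword sent independently through $U$ and $U'$ can be decoded with error probability at most $\exp(-2^{m/2-C\sqrt m})$, where $C$ depends on $C_0$.
\end{lemma}
\begin{proof}
Let $Y$ be the output of $U$. List the codewords of posterior probability at least $2^{-x\rho n/4}$. Given $X$, the variable $-\log P(X\mid Y)$ is a function of independent outputs. It has mean $nD(\cC,U)$ and bounded differences $O(m)$. By McDiarmid's inequality, $X$ is in the list except with probability $\exp(-n^{3/4})$.

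Choose from the list the word $X'$ that is most likely under $U'$. If $X$ is in the list, the Bhattacharyya bound shows that $X'$ is within distance $\rho n$ of $X$, except with probability $2^{x\rho n/4}(1-x/2)^{\rho n}\le e^{-x\rho n/4}$. Finally, among the codewords within $\rho n$ of $X'$, choose the one most likely under $U$. This adds an error probability of at most $\sum Z^{|f|}$, summed over the nonzero $f\in\cR(m,r)$ of weight at most $2\rho n$. Here $Z\le1-c$ is the Bhattacharyya parameter of $U$.

Let $f$ have weight at most $2^{m-j}$, where $\log(1/\rho)-2\le j\le r$, and put $i=j-2$. For a random subspace $L$ of dimension $i$, the function $f_L(z)=\sum_{y\in z+L}f(y)$ has degree at most $r-i$ on $\F_2^m/L$. It differs from $f$ at a given $z$ with probability at most $1/4$. So $f$ is the majority of some $Cm$ such functions, and the logarithm of the number of these $f$ is at most
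\[
Cm\Big(m^2+2^{m-i}R(m-i,r-i)\Big)=o(2^{m-j}),
\]
because $R(m-i,r-i)\le m^{-2}$ by Hoeffding's inequality. Summing over dyadic ranges of the weight gives $\sum Z^{|f|}\le\exp(-c2^{m-r})$.
\end{proof}

On a BEC, apply the lemma with $x=2^{-c'm}$ for a small $c'$, with $k=\lfloor n(I-x)\rfloor$, $U=\sE(k/n)$ and $U'=\sE(x)$. Theorem~\ref{tE} supplies the hypothesis, and the two channels together are a degraded version of $W$.

For other channels, $2^{-c\sqrt m}$ is not small enough for Lemma~\ref{block}, so we add one stage. Let $\Gamma=m-w_0$ be a small multiple of $m$, chosen so that the coefficient of $s^2$ in Lemma~\ref{one} is nonnegative. Put
\[
t=\lceil\sqrt m\log m\rceil,\quad w=m-2t,\quad\ell=\lceil\log\log m\rceil,\quad a=\frac{\epsilon}{4\ell},\quad\xi=2^{-\sqrt m(\log m)^{2/3}},
\]
with $\epsilon$ from Lemma~\ref{soft}. By Theorem~\ref{tL}, there is $\delta=2^{-c\sqrt m}$ with $\delta_{w'}\le\delta$ for $m-3t\le w'\le m$. Put $x=\delta^{a/2}$.

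\begin{lemma}\label{boost}
For large $m$:
\begin{enumerate}
\item[(a)] $D(\cR(w,e-\ell),B^{(w)}_e[x])\le\xi$ whenever $|e-w/2|\le4t$;
\item[(b)] $D(\cR(w+t,r),B^{(w+t)}_r[2x])\le3\xi$ whenever $|r-(w+t)/2|\le2t$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The channel $B=B^{(w-\ell)}_{e-\ell}$ is a degraded version of $B^{(w)}_e$, so it suffices to treat $B[x]$. First consider the shorter code $\cR(w-\ell,e-\ell)$, for which $D\le\delta$ on $B$. On $B[y]$, the derivative of $D$ in $y$ is minus the entropy of a coordinate given its own output from $B$ and the other outputs from $B[y]$. This entropy is nonincreasing in $y$, so at $y=x$ it is at most $\delta/x\le\sqrt\delta$.

Let $\zeta$ be the Bhattacharyya parameter of a coordinate given only the other outputs from $B[x]$. Bhattacharyya parameters of conditionally independent observations multiply. That of $B$ is at least $1-I(B)\ge2^{-C\log^2m}$. Hence $\zeta\le\delta^{1/5}$.

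We now follow Pfister \cite{Pf}. Fix a coordinate $z$ of $\cR(w,e-\ell)$, and consider the $M$ affine subspaces $L\ni z$ of codimension $\ell$. On each of them the code restricts to $\cR(w-\ell,e-\ell)$. Let $\Psi_L$ be the likelihood ratio of the wrong value of $X_z$ to the right one, computed from the outputs on $L\setminus\{z\}$. By symmetry, $\E\sqrt{\Psi_L}=\zeta$ for every transmitted codeword.

Finner's inequality \cite{Finner} states that $\E\prod_LF_L^{\alpha}\le\prod_L(\E F_L)^{\alpha}$ for nonnegative functions of independent variables, provided that each variable enters at most $1/\alpha$ of the functions. Each point other than $z$ lies in at most $2^{-\ell}M$ of the subspaces, so we may take $\alpha=2^\ell/M$. Deciding by the product of the likelihood ratios then errs with probability at most $\E\prod_L\Psi_L^{\alpha/2}\le\zeta^{2^\ell}$. Thus $D\le h_2(\zeta^{2^\ell})\le\xi$.

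(b) Let $\pi_e=\binom t{r-e}2^{-t}$. The channel is at least as good as the mixture of the perfect channel, with weight $x$, and the $B^{(w)}_e[x]$, with weights $(1-x)\pi_e$. Apply Lemma~\ref{lay}(a). In layer $d$, make the components with $e\ge d+\ell$ perfect and those with $e<d$ useless. By (a), (F2) and \eqref{chain}, the total cost is at most $\xi$. Put $j=r-d$ and $R=R(t,j)$.

If $|j-t/2|>\epsilon at$, then (F1) bounds $D$ for the layer by $\min\{R,\sum_{e<d+\ell}\pi_e\}\le2^{-ca^2t}\le\xi$.

Otherwise the $\ell$ remaining components have total weight $\beta\le4\ell\lambda(t,j)=\epsilon\lambda(t,j)/a$. As in Lemma~\ref{soft}, this implies $\beta\le1-R$. Each of them has $h\le\delta/\omega_d\le\sqrt\delta$, by \eqref{chain} and \eqref{bin}, and so $h^a\le x$. The left side of the second hypothesis of Lemma~\ref{soft} is therefore at least
\[
x+(1-x)R-\beta x\ge R .
\]
That lemma bounds $D$ for the layer by $C2^{-cat}\le\xi$. Sum over the layers.
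\end{proof}

Let $k$ be the largest aligned value with $k\le n(I-xm)$. By \eqref{top} and Lemma~\ref{boost}(b), $D(\cC(m,k),V^*[2x])\le4\xi$.

Call a \emph{look} an independent observation of a coordinate through a BSC of crossover probability $1/n$. Let $U$ consist of $V^*$ together with a look taken with probability $2x$. Let $U'$ consist of a look taken with probability $x$. Revealing the noise of the looks shows that
\[
D(\cC(m,k),U)\le4\xi+h_2(1/n)\le x\rho/8 .
\]
The log-likelihood ratios of $U$ are $O(m)$. So Lemma~\ref{block} applies, and by Fano's inequality the pair $(U,U')$ has $H(X\mid Y)\le\exp(-2^{m/2-C\sqrt m})$.

A look has $J(s)\le(1-s^2)T\le(1-s^2)m/4$, with $T$ as in the proof of Lemma~\ref{one}. That lemma now gives
\[
J_{(U,U')}(s)\le J_{V^*}(s)+xm(1-s^2)\le J_W(s).
\]
By Lemma~\ref{cmp}(c), the same bound on $H(X\mid Y)$ holds on $W$. Since $I-k/n\le xm+2^{-t}\le\gamma_m$, we conclude that
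\begin{equation}\label{last}
\sum_{A\in\cL_{k'}}H_A\le\exp(-2^{m/2-C\sqrt m})\qquad\text{for all }k'\le n(I-\gamma_m).
\end{equation}
On the BEC, \eqref{last} follows in the same way from Fano's inequality. The block error probability is at most the left side, which proves Theorem~\ref{t2}.

For Theorem~\ref{t3}, the bound on $Z_A$ follows from \eqref{last} and $Z_A\le\sqrt{2H_A}$. Decrease the constant in $\gamma_m$ so that $\Delta_m(W)\le\gamma_m^2/2$. Outside $\cL_{\lfloor n(I-\gamma_m)\rfloor}$, the number of sets with $H_A\le1-\gamma_m$ is then at most $\gamma_mn+1+n\Delta_m(W)/\gamma_m\le2\gamma_mn$. All other sets outside it have $Z_A\ge H_A>n^{-d}$, so they do not belong to the twin code.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{Arikan} E.~Ar{\i}kan, ``Channel polarization: A method for constructing capacity-achieving codes for symmetric binary-input memoryless channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
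\bibitem{AY} E.~Abbe and M.~Ye, ``Reed-Muller codes polarize,'' arXiv:1901.11533, 2019.
\bibitem{AHN} E.~Abbe, J.~H\k{a}z{\l}a, and I.~Nachum, ``Almost-Reed-Muller codes achieve constant rates for random errors,'' arXiv:2004.09590, 2020.
\bibitem{RP} G.~Reeves and H.~D. Pfister, ``Reed-Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed-Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. FOCS}, 2023.
\bibitem{ASSV} E.~Abbe, C.~Sandon, V.~Shashkov, and M.~Viazovska, ``Polynomial Freiman-Ruzsa, Reed-Muller codes and Shannon capacity,'' arXiv:2411.13493, 2024.
\bibitem{GGMT} W.~T. Gowers, B.~Green, F.~Manners, and T.~Tao, ``On a conjecture of Marton,'' \emph{Ann. of Math.}, vol.~201, 2025.
\bibitem{Pf} H.~D. Pfister, ``Yet another proof that Reed-Muller codes achieve capacity,'' arXiv:2612.50946, 2026.
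\bibitem{KKM} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed-Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{HKOPU} H.~Hassani, S.~Kudekar, O.~Ordentlich, Y.~Polyanskiy, and R.~Urbanke, ``Almost optimal scaling of Reed-Muller codes on BEC and BSC channels,'' in \emph{Proc. ISIT}, 2018.
\bibitem{BEC} ``Optimal finite-length scaling for Reed-Muller codes on the BEC,'' arXiv:2612.22719, 2026.
\bibitem{Tchen} A.~H. Tchen, ``Inequalities for distributions with given marginals,'' \emph{Ann. Probab.}, vol.~8, 1980.
\bibitem{IH} H.~Imai and S.~Hirakawa, ``A new multilevel coding method using error-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~23, 1977.
\bibitem{Tal} M.~Talagrand, ``On Russo's approximate zero-one law,'' \emph{Ann. Probab.}, vol.~22, 1994.
\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm, ``Noise sensitivity of Boolean functions and applications to percolation,'' \emph{Publ. Math. IH\'ES}, vol.~90, 1999.
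\bibitem{OD} R.~O'Donnell, \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{HAU} S.~H. Hassani, K.~Alishahi, and R.~Urbanke, ``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{GNSW} Y.~Geng, C.~Nair, S.~Shamai, and Z.~V. Wang, ``On broadcast channels with binary inputs and symmetric outputs,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KKMPU} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, and R.~Urbanke, ``Comparing the bit-MAP and block-MAP decoding thresholds of Reed-Muller codes on BMS channels,'' in \emph{Proc. ISIT}, 2016.
\bibitem{KLP} T.~Kaufman, S.~Lovett, and E.~Porat, ``Weight distribution and list-decoding size of Reed-Muller codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.
\bibitem{Finner} H.~Finner, ``A generalization of H\"older's inequality and some probability inequalities,'' \emph{Ann. Probab.}, vol.~20, 1992.
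\end{thebibliography}
\end{document}
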